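\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\nn}{\vec n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\begin{document}

\title{Interaction correction to the Hall coefficient for arbitrary impurity cross-section and Landau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the interaction correction to the Hall resistivity of a disordered 2D Fermi liquid for any Born cross-section, any Landau function, and any values of $T\tau$ and $\omega_c\tau$. In a weak field at $T\tau\gg\hbar$ the correction is proportional to $1/T$, and we find the prefactor for a general cross-section. Its known Coulomb value for point scatterers, $11\pi/192$, becomes $3\pi/160$ for charged impurities in the plane and $-49\pi/2880$ for smooth disorder. In the last case the correction changes sign with temperature instead of becoming exponentially small. The prefactor also depends on the effective mass. For a mixture of point and charged impurities we obtain the form-factor in closed form at all temperatures and classical fields. For charged impurities in a strong field the ballistic correction stays logarithmic, with one quarter of the diffusive slope in the singlet channel.
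\end{abstract}
\maketitle

{\em Introduction} -- In a disordered 2D metal the electron-electron interaction makes both the conductivity $\sigma_{xx}$ and the Hall resistivity $\rho_{xy}$ logarithmic functions of temperature, provided $T\tau\ll\hbar$, where $\tau$ is the transport time \cite{AA,AKLL}. The Hall conductivity has no such logarithm. This fixes the weak-field ratio
\begin{equation}
\gamma(T)=-\frac{\partial_T\ln\rho_{xy}}{\partial_T\ln\sigma_{xx}}
\label{gamma}
\end{equation}
at $\gamma=2$. Zala, Narozhny, and Aleiner (ZNA) \cite{ZNA,ZNA1} followed the weak-field Hall coefficient out of the diffusive regime. At $T\tau\gg\hbar$ their result can be written as
\begin{equation}
\frac{\delta\rho_{xy}}{\rho_H}=\frac{e^2}{\pi^2\hbar\sigma_D}\,\frac{\pi\Lambda}{24}\,\frac{\hbar}{T\tau},
\label{law}
\end{equation}
where $\sigma_D$ and $\rho_H$ are the Drude conductivity and Hall resistivity. In the singlet channel they found $\Lambda=11/8$, i.e., the prefactor $11\pi/192$. They assumed that neither the impurity scattering nor the Landau function depends on the angle.

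Gornyi and Mirlin \cite{GM1,GM2} expressed the correction through classical propagators for any disorder and field, and evaluated it in strong fields for smooth and mixed disorder. For $\omega_c\ll T$ they concluded from the return probability that smooth disorder leaves only an exponentially small effect. Catelani and Aleiner \cite{CA} included a general cross-section and Landau function in the kinetic equation, but without a magnetic field. To our knowledge, $\Lambda$ has been calculated only in the ZNA model. Experiment calls for more: in a quantum well doped in its middle, Renard {\em et al.} \cite{Renard} had to reduce the prefactor from $11\pi/192\approx0.18$ to $0.065$, and suggested anisotropic scattering as the cause.

The purpose of this paper is to remove both assumptions. The general expression is Eq.~(\ref{master}). It gives $\Lambda$ for any cross-section, Eq.~(\ref{Lambda}), the dependence of $\Lambda$ on the effective mass, Eq.~(\ref{F1}), and a closed form-factor valid at all $T\tau$ and $\omega_c\tau$, Eq.~(\ref{exact}).

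{\em Method} -- We consider a parabolic band with density $n_e$ and total density of states $\nu$, so that $\sigma_D=e^2\nu v_F^2\tau/2$ and $n_e=\nu p_Fv_F/2$. From now on $\hbar=1$, and $\vec q$ denotes the wave vector multiplied by $v_F$. The direction of momentum is $\nn=(\cos\theta,\sin\theta)$. Brackets denote the average over $\theta'$, and $f'\equiv f(\nn')$. Impurities scatter with an even Born rate $w(\theta-\theta')$. The classical propagator at Matsubara frequency $s>0$ is
\begin{equation}
D(s)=L^{-1},\qquad Lf=(s+i\vec q\cdot\nn+\omega_c\partial_\theta)f+\la w\,(f-f')\ra .
\label{D}
\end{equation}
The $m$th angular harmonic relaxes at the rate $1/\tau_m=\la w(\theta')(1-\cos m\theta')\ra$, and $\tau=\tau_1$. With this sign of $\omega_c$, $\rho_H=\omega_c\tau/\sigma_D$.

The Landau function is an operator $F$ with eigenvalues $F_m>-1$, and $\Gamma=F/(1+F)$. We write all formulas for one channel. The total correction is the singlet term plus three triplet terms. In the singlet channel the Coulomb interaction sets $F_0\to\infty$.

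Our approximations are those of Refs.~\cite{ZNA,GM2}. We keep the first order in $1/E_F\tau$ and all orders in the particle-hole interaction. We omit the Cooper channel, the Zeeman splitting, classical memory effects, and the electron-hole asymmetry. The last of these produces regular terms of order $(T/E_F)^2$ (cf.\ Ref.~\cite{DSH}), so Eq.~(\ref{law}) refers to $1\ll T\tau\ll(E_F\tau)^{1/3}$. Landau quantization is ignored. This requires $\omega_c\ll\la w\ra$, which allows $\omega_c\tau\gg1$ if small angles dominate the total rate.

The calculation is short in the frame that moves with the electron liquid, a device familiar from nonlinear transport \cite{LT,VA}. Apply a uniform vector potential $\vec A_+e^{-i\Omega t}+\vec A_-e^{i\Omega t}$, with imaginary time $t$ and a bosonic frequency $\Omega>0$. The free energy density acquires the term $\Omega\vec A_-\cdot\hat\sigma(i\Omega)\vec A_+$. The Drude current $in_ee\,\partial_t\vec X$ corresponds to a rigid displacement $\vec X(t)$ of the liquid, with $\vec A_+=-n_ee\hat\rho\vec X_+$ and $\vec A_-=n_ee\hat\rho^T\vec X_-$. Since $\delta\hat\rho=-\hat\rho\,\delta\hat\sigma\hat\rho$, the interaction correction to this term is
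\begin{equation}
\delta{\cal F}=\Omega\,n_e^2e^2\,X_-^\alpha\,\delta\rho_{\alpha\beta}(i\Omega)\,X_+^\beta .
\label{free}
\end{equation}

The passage to the moving frame leaves the interaction unchanged. It multiplies the impurity matrix elements by $e^{i\chi}$, with $\chi=p_F(\nn-\nn')\cdot\vec X(t)$. We decouple the interaction by a field $\varphi(\nn,\vec r,t)$ with bare propagator $F/\nu$. The quasiclassical Green function $g$, a matrix in fermionic frequencies with $g^2=1$, obeys the Eilenberger equation \cite{Eil}
\begin{equation}
(v_F\nn\cdot\nabla+\omega_c\partial_\theta)g+\Big[\epsilon+i\varphi+ia+\tfrac12\la w\,e^{i\chi}g'e^{-i\chi}\ra,\;g\Big]=0 .
\label{eil}
\end{equation}
Here $a=(p_F/\tau)\,\nn\cdot(\vec X_+e^{-i\Omega t}-\vec X_-e^{i\Omega t})$ is the uniform field left in this frame. It balances the friction.

Indeed, put $g=\sgn\epsilon$. To first order in $X$ the impurity term is $(ip_F/2\tau)[\nn\cdot\vec X,\sgn\epsilon]$, and it cancels $ia$ between frequencies of opposite sign. In order $X_+X_-$ the impurity term is diagonal and equals $-\la w\chi_+\chi_-\ra\,\Theta(\Omega-|\epsilon|)\,\sgn\epsilon$. Thus at $\varphi=0$ the equilibrium function solves Eq.~(\ref{eil}) to the order we need. In particular, no molecular field appears, whatever the Landau function.

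The response to $\varphi$ is contained in the block $\eta(\epsilon_1,\epsilon_2)$ of $g$ with $\epsilon_1>0>\epsilon_2$, and in its mirror image. The two blocks mix only in orders $X_\pm^2$, which do not enter Eq.~(\ref{free}). Linearizing Eq.~(\ref{eil}), with $s=\epsilon_1-\epsilon_2$, we find
\begin{equation}
(L+V_++V_-+V_2)\eta=2i\varphi,\qquad
V_+=ip_FX_+^\alpha B_\alpha R,\qquad V_-=-ip_FX_-^\alpha B^T_\alpha R^\dagger .
\label{lin}
\end{equation}
Here $R\eta=\eta(\epsilon_1-\Omega,\epsilon_2)-\eta(\epsilon_1,\epsilon_2+\Omega)$, with $\eta$ set to zero outside the block. The second-order term is needed only on functions of $s$ alone, where
\begin{equation}
V_2=-p_F^2X_-^\alpha X_+^\beta M_{\alpha\beta}\,[\Theta(\Omega-\epsilon_1)+\Theta(\Omega+\epsilon_2)].
\label{V2}
\end{equation}
The angular operators, in which the out-scattering and in-scattering terms have combined, are
\begin{equation}
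B_\alpha f=\la w\,(n'-n)_\alpha(f'-f)\ra,\qquad
M_{\alpha\beta}f=\la w\,(n'-n)_\alpha(n'-n)_\beta(f-f')\ra .
\label{BM}
\end{equation}

The induced density is $-\Pi\varphi=-\nu(\varphi+i\pi T\sum_{\epsilon_1}\eta)$. At $X=0$ the solution $\eta=2iD\varphi$ depends on $s$ alone and gives $\Pi=\nu(1-sD)$. The operator $R^\dagger$ annihilates this solution. The operator $R$ multiplies it by $+1$ on $\min(s,\Omega)/2\pi T$ frequencies, by $-1$ on equally many, and by zero on the rest. Therefore $\Pi$ has no term linear in $X$, and no Aslamazov-Larkin contribution arises. Each step function in Eq.~(\ref{V2}) selects the same number of frequencies, so the second iteration of Eq.~(\ref{lin}) gives
\[
\delta\Pi=-2\nu p_F^2\min(s,\Omega)\,X_-^\alpha X_+^\beta\,D\big[M_{\alpha\beta}+B_\alpha^TD(s+\Omega)B_\beta\big]D .
\]
We insert this into the one-loop free energy $\frac12\Tr\ln(1+F\Pi/\nu)$, where negative frequencies double the result, and compare with Eq.~(\ref{free}):
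\begin{equation}
\delta\rho_{\alpha\beta}(i\Omega)=-\frac{2e^2\tau^2}{\sigma_D^2}\,T\sum_{s>0}\frac{\min(s,\Omega)}{\Omega}\int\!\frac{d^2q}{(2\pi)^2}\,
\Tr\Big\{UD\big[M_{\alpha\beta}+B_\alpha^TD(s+\Omega)B_\beta\big]D\Big\}.
\label{master}
\end{equation}
The trace is over angles, and $U=(1-s\Gamma D)^{-1}\Gamma$ is the screened interaction.

To take the dc limit, write the summand as a superposition of exponentials $e^{-st}$ and use
\[
T\sum_{s>0}\min(s,\Omega)\,e^{-st}=\frac{\pi T^2}{2}\,\frac{1-e^{-\Omega t}}{\sinh^2\pi Tt}.
\]
The continuation to $\Omega\to0$ thus replaces $\min(s,\Omega)/\Omega$ by $-s\,\partial_s$.

For a single Landau parameter, Eq.~(\ref{master}) is a compact counterpart of the formula of Refs.~\cite{GM1,GM2}. The combination $sDUD=(L-s\Gamma)^{-1}-D$ is the difference of the boson and ghost propagators of Ref.~\cite{CA}. The advantage of the present form is that both vertices are proportional to the disorder. Moreover, $M_{\alpha\beta}$ is symmetric, so the Hall correction comes entirely from the term with two vertices $B$.

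{\em Calculation of the Hall coefficient} -- We direct $\vec q$ along $x$ and use the basis $e^{im\theta}$. Then $L$ is tridiagonal, with $L_{mm}=s+1/\tau_m+im\omega_c$ and $L_{m,m\pm1}=iq/2$. The operator $B_x+iB_y$ raises $m$ by one and multiplies by
\begin{equation}
b_m=\frac1\tau+\frac1{\tau_m}-\frac1{\tau_{m+1}},\qquad b_0=0,\qquad |b_m|\le\frac{2|m|}{\tau}.
\end{equation}
After averaging over the direction of $\vec q$, the tensor (\ref{master}) is a real combination of $\delta_{\alpha\beta}$ and $\epsilon_{\alpha\beta}$. Hence
\begin{align}
\delta\rho_{xx}+i\delta\rho_{xy}&=\frac{e^2\tau^2}{2\pi\sigma_D^2}\,T\sum_{s>0}s\,\partial_s\int_0^\infty\! q\,dq\,\big[\Phi+\Tr UD(M_{xx}+M_{yy})D\big],\label{both}\\
\Phi&=\sum_{j,m}(DUD)_{mj}\,b_j\,D_{j+1,m+1}\,b_m .\label{Phi}
\end{align}
The trace in Eq.~(\ref{both}) is real, and therefore
\begin{equation}
\frac{\delta\rho_{xy}}{\rho_H}=-\frac{2e^2T}{\pi\sigma_D}\sum_{s>0}s\frac{dH}{ds},\qquad
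H(s)=-\frac{\tau}{4\omega_c}\int_0^\infty q\,dq\;\im\Phi .
\label{H}
\end{equation}
If only $F_0$ is present, then $(DUD)_{mj}=UD_{m0}D_{0j}$ with the scalar $U=(1/\Gamma_0-sD_{00})^{-1}$.

In the diffusive regime only the zeroth harmonic is singular: $D_{00}=1/(s+z)$, with $z=q^2\tau/[2(1+\omega_c^2\tau^2)]$. The term $j=m=-1$ dominates, and $\Phi=-q^2UD_{00}^3/(1-i\omega_c\tau)^2$. This gives
\begin{equation}
H=\int_0^\infty\frac{U\,z\,dz}{(s+z)^3}=\frac1s\left[1-\frac{\ln(1+F_0)}{F_0}\right].
\label{diffusive}
\end{equation}
We recover the Altshuler-Aronov logarithm with the correct coefficient, and $\gamma=2$, for any $w$.

{\em (i) Weak field, ballistic regime.} For $s\tau\gg1$ the leading term follows from dropping collisions in $D$, since $\Phi$ already contains two factors $b$. Define
\[
C=\sqrt{s^2+q^2},\qquad c=\frac sC,\qquad x=\frac{1-c}{1+c}.
\]
At $\omega_c=0$ we have $D_{jm}=(-i\sqrt x)^{|j-m|}/C$. The first-order change is $-i\omega_c\sum_l l\,D_{jl}D_{lm}$. By the symmetry $l\to j+m-l$, the factor $l$ may be replaced by $(j+m)/2$. Using $D^2=-\partial_sD$, we obtain
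\begin{equation}
D_{jm}=\frac{(-i\sqrt x)^{|j-m|}}{C}\left[1-\frac{i\omega_c}{2C}(j+m)(|j-m|+c)\right].
\label{clean}
\end{equation}
We first keep only $F_0$. Multiplying the three propagators in Eq.~(\ref{Phi}) gives $\im\Phi=-\omega_cUS(c)/\tau^2C^4$, where
\begin{equation}
S(c)=\tau^2\sum_{j,m}b_jb_m(-x)^{j_>-j_<}\big[j_>^2-j_<^2+|j-m|+c\,(j+m+1)\big].
\label{S}
\end{equation}
Here $j_>=\max(0,j,m)$ and $j_<=\min(0,j,m)$. Since $q\,dq/C^4$ becomes $c\,dc/s^2$, we have $H=\Lambda/4\tau s^2$. The sum in Eq.~(\ref{H}) then yields Eq.~(\ref{law}) with
\begin{equation}
\Lambda=\int_0^1c\,dc\;U(c)\,S(c),\qquad U(c)=\frac{F_0}{1+F_0(1-c)} .
\label{Lambda}
\end{equation}
In the singlet channel $U=1/(1-c)$. Equations (\ref{S}) and (\ref{Lambda}) give the ballistic correction for a general cross-section.

The series converges for $c>0$ and vanishes linearly at $c=1$. If $w$ is a smooth function, $b_m$ approaches $1/\tau$ faster than any power of $m$. The tails of the series are then alternating geometric sums, and $S$ stays bounded at $c\to0$.

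The three standard kinds of disorder are covered by
\begin{equation}
\frac{\tau}{\tau_m}=p_0(1-\delta_{m0})+p_1|m|+p_2m^2,\qquad p_0+p_1+p_2=1,
\label{model}
\end{equation}
where $p_a$ are their shares in the Drude resistivity. The first term describes point scatterers, and the last describes smooth disorder in the small-angle limit. The middle term is exact for $w\propto1/(1-\cos\theta)$, the Born rate for unscreened charges lying in the plane. With screening it holds for $|m|\ll p_F/\kappa$, where $\kappa$ is the inverse screening radius. The corresponding vertices are
\[
\tau b_m=p_0(1-\delta_{m0}+\delta_{m,-1})+2p_1\Theta(-m-\tfrac12)-2p_2m .
\]

If $j$ and $m$ have opposite signs, the sum (\ref{S}) factorizes. If they have the same sign, the sum at fixed $N=\max(|j|,|m|)$ is a polynomial in $N$. Everything therefore reduces to
\[
E_n=\sum_{N\ge1}N^n(-x)^N=\Big[-\frac{1-c^2}{2}\,\partial_c\Big]^n\,\frac{c-1}{2}.
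\]
Write $S=\sum_{a,b}p_ap_bS_{ab}$, with $S_{ab}=S_{ba}$. For example,
\begin{align*}
S_{11}&=-4\big[2E_3-2E_2+E_1+c\,(3E_2-3E_1+E_0)\big],\\
S_{22}&=\tfrac83(E_4-E_2)+8cE_3-16E_1E_2-8cE_1^2 .
\end{align*}
All six functions are polynomials, listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Ballistic form-factors for point scatterers (0), in-plane charges (1), and smooth disorder (2). The singlet coefficient in Eq.~(\ref{law}) is $\Lambda=\sum_{a,b}p_ap_b\Lambda_{ab}$. The triplet one follows from Eq.~(\ref{Lambda}).}
\label{tab}
\begin{tabular}{ccc}
\hline\hline
$ab$ & $S_{ab}(c)/(1-c)$ & $\Lambda_{ab}$\\
\hline
00 & $(6+3c-5c^2)/2$ & $11/8$\\
11 & $c\,(-3+c+6c^2)$ & $9/20$\\
22 & $c\,(1+c)(3-7c^2)/2$ & $-49/120$\\
01 & $(2-c+c^2+6c^3)/2$ & $127/120$\\
02 & $(4-17c-25c^2+35c^3+35c^4)/4$ & $35/48$\\
12 & $(1+c)(3-15c-15c^2+35c^3)/4$ & $-1/24$\\
\hline\hline
\end{tabular}
\end{table}

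The first line is the ZNA result. For in-plane charges the prefactor is $\pi\Lambda/24=3\pi/160\approx0.059$, about three times smaller. This is close to the value $0.065$ fitted in Ref.~\cite{Renard}, and it supports the explanation proposed there. The numerical agreement should not be pressed, because Eq.~(\ref{model}) ignores the screening and the finite width of that sample.

For smooth disorder the prefactor is $-49\pi/2880$. The singlet correction is positive at low temperature by Eq.~(\ref{diffusive}). It must therefore change sign, pass through a minimum, and approach zero from below. In a mixture of point and smooth disorder, $\Lambda$ is negative for $p_0<0.187$.

The negative sign holds in the triplet channel as well. The weight $cS_{22}$ has zero integral and changes sign once, from plus to minus, at $c_0=\sqrt{3/7}$. Also $dU/dc=U^2>0$. Hence
\begin{equation}
\Lambda=\int_0^1cS_{22}(c)\,[U(c)-U(c_0)]\,dc<0\qquad\text{for all }F_0>-1,\ F_0\neq0 .
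\label{sign}
\end{equation}
At weak coupling, $\Lambda\simeq-F_0^2/48$.

Equation (\ref{sign}) also shows the limits of the return-probability argument of Ref.~\cite{GM1}. For constant $U$ the integral does vanish: an electron deflected by small angles cannot come back to a local interaction. The dynamically screened interaction is not local, however, and it connects the two ends of an open trajectory.

The same happens in $\sigma_{xx}$. In the small-angle limit $M_{\alpha\beta}\to0$, and at $\omega_c=0$
\[
\Phi=\frac{8U(E_3-E_1^2)}{\tau^2C^3}=\frac{U(1-c^2)(1-5c^2)}{2\tau^2C^3}.
\]
The integral $\int q\,dq\,\Phi$ is zero for constant $U$, but equals $-17/(24\tau^2s)$ in the singlet channel. By Eq.~(\ref{both}), the singlet channel in smooth disorder gives, at $T\tau\gg1$,
\begin{equation}
\delta\sigma_{xx}=\frac{17}{48}\,\frac{e^2}{2\pi^2}\ln T+\text{const},\qquad
\gamma(T)=-\frac{49\pi}{510\,T\tau}.
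\label{smooth}
\end{equation}
Neither correction is exponentially small, and $\gamma$ falls from 2 to negative values.

{\em (ii) Dependence on the effective mass.} The singlet coefficient is not universal even for point scatterers. To see this we include $F_1=m^*/m_b-1$, where $m_b$ is the band mass.

Removing the site $m=0$ splits $L$ into two half-chains $L_\pm$, whose sites we label by $j=|m|\geq1$. Let $G_\pm=L_\pm^{-1}$, $\varrho_\pm=(G_\pm)_{11}$, and $\Sigma_\pm=q^2\varrho_\pm/4$. Then, for any $w$, $s$, and $\omega_c$,
\begin{equation}
D_{jm}=D_{00}f_jf_m+G_{jm},\qquad f_0=1,\qquad f_{\pm j}=-\frac{iq}{2}(G_\pm)_{j1},\qquad
D_{00}^{-1}=s+\Sigma_++\Sigma_- ,
\label{split}
\end{equation}
where $G_{jm}$ is nonzero only within one half-chain.

In $(L-s\Gamma)^{-1}$ the parameter $\Gamma_1$ changes only the first site of each half-chain. It multiplies $f_{\pm j}$ and $\Sigma_\pm$ by $Z_\pm=(1-s\Gamma_1\varrho_\pm)^{-1}$, and it adds $-4s\Gamma_1Z_\pm f_jf_m/q^2$ to $G_\pm$. In the singlet channel $\Gamma_0=1$ also removes the term $s$ from $D_{00}^{-1}$. Consequently $(DUD)_{jm}=u\,D_{j0}D_{0m}$, where $u$ depends only on the signs of $j$ and $m$.

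Equation (\ref{clean}) gives $\varrho_\pm=2/[C(1+c)]\mp i\omega_c/C^2$. With $K=F_1/(1+F_1x)$, we find to first order in $\omega_c$
\[
u_{+-}=\frac1{1-c}+\frac{2K}{1-c^2},\qquad
u_{\pm\pm}=\frac1{1-c}-\frac{2K}{1-c^2}\mp\frac{2i\omega_cK}{C(1-c)} .
\]
Substitution into Eq.~(\ref{Phi}) gives, for any cross-section,
\begin{equation}
\Lambda=\int_0^1c\,dc\left[\frac{S+2KP}{1-c}-\frac{2K\tilde S}{1-c^2}\right],\qquad
P=\tau^2\Big(\sum_{j,m>0}-\sum_{j,m<0}\Big)b_jb_m(-x)^{j_>-j_<},
\label{F1}
\end{equation}
where $\tilde S$ is the sum (\ref{S}) with $b_m$ replaced by $b_m\sgn m$. For point scatterers $P=(2+c)x$ and $\tilde S=(1-c)(2-c+3c^2)/2$, so that
\begin{equation}
\Lambda=\frac{11}{8}+F_1\int_0^1\frac{c\,(2+3c-3c^2)\,dc}{1+c+F_1(1-c)} .
\end{equation}
This is an increasing function of $F_1$. At $m^*=2m_b$ it equals 2, which exceeds the ZNA value by 45\%.

{\em (iii) Arbitrary temperature and field.} We return to a single Landau parameter and take $w=w_0+w_1/(1-\cos\theta)$, i.e., Eq.~(\ref{model}) with $p_2=0$ and $w_a=p_a/\tau$. The diagonal elements of $L_\pm$ are $\tilde s+j\Delta_\pm$, where $\tilde s=s+w_0$ and $\Delta_\pm=w_1\pm i\omega_c$. The equation for $f_j$ is then the recurrence of the modified Bessel functions. Omitting the subscript $\pm$, its decaying solution is
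\begin{equation}
f_j=(-i)^j\frac{I_{\mu+j}(q/\Delta)}{I_\mu(q/\Delta)},\qquad
\varrho=\frac2q\,\frac{I_{\mu+1}(q/\Delta)}{I_\mu(q/\Delta)},\qquad \mu=\frac{\tilde s}{\Delta}.
\label{bessel}
\end{equation}

The vertex is piecewise constant: $b_m=w_0$ for $m\ge1$, $b_m=w_0+2w_1$ for $m\le-2$, and $b_{-1}=2w_0+2w_1$. Hence Eq.~(\ref{Phi}) involves only the shifted vectors $f^\uparrow_j=f_{j-1}$ and $f^\downarrow_j=f_{j+1}$, $j\ge1$. Because the diagonal is linear in $j$, they satisfy
\[
(L_\pm-\Delta)f^\uparrow=(\tilde s+\Sigma)e_1,\qquad (L_\pm+\Delta)f^\downarrow=-\Sigma\,e_1,
\]
where $e_1$ is the first basis vector. We apply $G$ to these equations and use $\sum_{j\geq1}f_j^2=\partial_s\Sigma$. This gives all the required sums:
\begin{align}
\zeta&\equiv e_1\cdot Gf^\uparrow=\frac{2i}{q}\sum_{j\ge0}f_jf_{j+1}=\frac{1-(\tilde s+\Sigma)\varrho}{\Delta},\nonumber\\
Y^\uparrow&\equiv(f^\uparrow-e_1)\cdot G(f^\uparrow-e_1)=\frac{1+\partial_s\Sigma-(\tilde s+\Sigma)\zeta}{\Delta}-2\zeta+\varrho,\label{sums}\\
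Y^\downarrow&\equiv f^\downarrow\cdot Gf^\downarrow=-\frac{\partial_s\Sigma+\Sigma\zeta}{\Delta}.\nonumber
\end{align}
Inserting Eq.~(\ref{split}) for the middle propagator in Eq.~(\ref{Phi}), we arrive at
\begin{equation}
\Phi=UD_{00}^2\Big\{w_0^2Y_+^\uparrow+(w_0+2w_1)^2Y_-^\downarrow
-\frac{q^2}{4}D_{00}\big[w_0(\zeta_+-\varrho_++\varrho_-)+(w_0+2w_1)\zeta_-\big]^2\Big\}.
\label{exact}
\end{equation}
Together with Eq.~(\ref{H}), this reduces the Hall correction at any $T\tau$ and $\omega_c\tau$ to one integral and one sum. At finite $\omega_c$ we need $w_1>0$, since small-angle scattering cuts off the exact cyclotron returns at large $q$.

Equation (\ref{exact}) contains the entire ZNA crossover. Put $w_1=0$, expand in $\omega_c$, and define $C$ and $c$ with $\tilde s$ in place of $s$. Then $D_{00}=1/(C-1/\tau)$, and the square bracket equals $(2/\tau C)(1+i\omega_c/C)$. The functions $Y$ depend on $\tau$ only through $\tilde s$, so their contribution is fixed by the ballistic limit $S_{00}$. The result is
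\[
\im\Phi=-\frac{\omega_cU}{\tau^2}\left[\frac{2q^2}{C^3(C-1/\tau)^3}+\frac{(1-c)(2-c-5c^2)}{2C^2(C-1/\tau)^2}\right].
\]
This is exactly $\omega_cUB_{xy}$, with $B_{xy}$ the form-factor of Ref.~\cite{ZNA} at $-i\omega=s$.

Finally, we take charged impurities alone, $w_0=0$, in a strong field $\omega_c\gg s,1/\tau$. Let $N_q=1+q^2\varrho_+\varrho_-/4$. Then $\Delta\zeta=N_q-\varrho/D_{00}$, and Eq.~(\ref{exact}) becomes
\[
\Phi=\frac{4UD_{00}^2}{\tau^2\Delta_-^2}\Big[-\Delta_-\partial_s\Sigma_-+\Sigma_-N_q-\frac{q^2}{4}D_{00}N_q^2\Big].
\]
We expand in $1/\omega_c$ at fixed $y=q/\omega_c$. Here $\Sigma_-=(iq/2)J_{\mu+1}/J_\mu$, with order $\mu\simeq is/\omega_c$ and argument $y(1-i/\omega_c\tau)$. The derivatives with respect to the order enter through the identity
\[
J_0\,\partial_\mu J_\mu|_{\mu=1}-J_1\,\partial_\mu J_\mu|_{\mu=0}=(J_0^2-1)/y,
\]
which follows from Secs.~10.5 and 10.15 of Ref.~\cite{DLMF}. With $J_n=J_n(y)$ and ${\cal E}=J_0^2+J_1^2$, we get
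\[
D_{00}=\frac{J_0^2}{W},\qquad W=s+\frac{y^2{\cal E}-yJ_0J_1}{\tau},\qquad N_q=\frac{{\cal E}}{J_0^2},\qquad
\Delta_-\partial_s\Sigma_-=\frac{i\omega_c(J_0^2-1)}{2J_0^2}.
\]
To leading order the first two terms in the bracket are imaginary. The third is real and contributes through $\im\Delta_-^{-2}\simeq2/\omega_c^3\tau$. Thus, for any $s\tau$,
\begin{equation}
H=\frac1{2\tau}\int_0^\infty\frac{U\,y\,dy}{W^2}\left[J_0^2(1-J_0^2)+yJ_0J_1{\cal E}+\frac{y^2J_0^2{\cal E}^2}{\tau W}\right].
\label{strong}
\end{equation}

At $s\tau\ll1$ the last term dominates and reproduces Eq.~(\ref{diffusive}). At $s\tau\gg1$ the integral comes from $y\sim s\tau$, where $U\to\Gamma_0$ and $W\to s+2y/\pi\tau$. The term $yJ_0^2$ averages to $1/\pi$, while the other terms oscillate or are smaller by $1/y$. This leaves $H=\Gamma_0/4s$. Summing over channels and restoring $\hbar$, we obtain
\begin{equation}
T\frac{\partial}{\partial T}\frac{\delta\rho_{xy}}{\rho_H}=-\frac{e^2}{4\pi^2\hbar\sigma_D}\left[1+\frac{3F_0^\sigma}{1+F_0^\sigma}\right],\qquad \frac\hbar\tau\ll T\ll\hbar\omega_c ,
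\label{log}
\end{equation}
where $F_0^\sigma$ is the triplet Landau parameter. For screened charges this also requires $T\tau/\hbar\ll p_F/\kappa$. The logarithm thus survives in the ballistic regime, unlike in smooth disorder, where the strong-field law is $T^{1/2}$ \cite{GM2}.

{\em Summary} -- We have expressed the interaction correction to the Hall resistivity of a 2D Fermi liquid through the angular relaxation rates and the Landau function, for arbitrary $T\tau$ and $\omega_c\tau$. In a weak field the ballistic $1/T$ law persists beyond point scatterers, but its prefactor depends on the effective mass and, even in sign, on the kind of disorder (Table~\ref{tab}). For smooth disorder, dynamical screening prevents the exponential suppression and makes $\gamma$ negative, Eq.~(\ref{smooth}). For point and charged impurities the form-factor is known in closed form throughout the crossover, Eq.~(\ref{exact}). For charged impurities in a strong field it gives the logarithmic law (\ref{log}).

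\begin{thebibliography}{99}
\bibitem{AA} B.L. Altshuler and A.G. Aronov, in {\em Electron-Electron Interactions in Disordered Systems}, edited by A.L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
\bibitem{AKLL} B.L. Altshuler, D.E. Khmelnitskii, A.I. Larkin, and P.A. Lee, Phys. Rev. B {\bf 22}, 5142 (1980).
\bibitem{ZNA} G. Zala, B.N. Narozhny, and I.L. Aleiner, Phys. Rev. B {\bf 64}, 201201(R) (2001); cond-mat/0107533.
\bibitem{ZNA1} G. Zala, B.N. Narozhny, and I.L. Aleiner, Phys. Rev. B {\bf 64}, 214204 (2001); cond-mat/0105406.
\bibitem{GM1} I.V. Gornyi and A.D. Mirlin, Phys. Rev. Lett. {\bf 90}, 076801 (2003); cond-mat/0207557.
\bibitem{GM2} I.V. Gornyi and A.D. Mirlin, Phys. Rev. B {\bf 69}, 045313 (2004); cond-mat/0306029.
\bibitem{CA} G. Catelani and I.L. Aleiner, JETP {\bf 100}, 331 (2005); cond-mat/0405333.
\bibitem{Renard} V.T. Renard {\em et al.}, Phys. Rev. B {\bf 72}, 075313 (2005); cond-mat/0505474.
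\bibitem{DSH} S. Das Sarma and E.H. Hwang, Phys. Rev. Lett. {\bf 95}, 016401 (2005).
\bibitem{LT} X.L. Lei and C.S. Ting, Phys. Rev. B {\bf 32}, 1112 (1985).
\bibitem{VA} M.G. Vavilov and I.L. Aleiner, Phys. Rev. B {\bf 69}, 035303 (2004); cond-mat/0305478.
\bibitem{Eil} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968).
\bibitem{DLMF} {\em NIST Handbook of Mathematical Functions}, edited by F.W.J. Olver {\em et al.} (Cambridge University Press, 2010).
\end{thebibliography}
\end{document}
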